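\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}[thm]{Open Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\inte}{\operatorname{int}}

\title{Asymptotic Classification of the Ehrhart Polynomials of Three-Dimensional Integral Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classification problem of Ehrhart theory asks which vectors are $h^*$-vectors of $d$-dimensional integral polytopes. Scott answered it for $d=2$ in 1976. We solve the case $d=3$ asymptotically.
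We first determine all limit points of $(h_1^*/h_3^*,h_2^*/h_3^*)$ as $h_3^*\to\infty$. They form an explicit set that is neither convex nor connected.
We then stretch polytopes over integral polygons to show that every large integer vector whose direction lies in the interior of this set is an $h^*$-vector.
Consequently, the three-dimensional integral polytopes with $k$ interior lattice points have $(1027/12+o(1))k^2$ different Ehrhart polynomials.
Finally, we prove two inequalities conjectured by Balletti.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Basic concepts}

A polytope $\cP\subset\R^d$ is \emph{integral} if its vertices lie in $\Z^d$. Suppose that $\dim\cP=d$. The number $i(\cP,t)=|t\cP\cap\Z^d|$ is a polynomial in the positive integer $t$, the \emph{Ehrhart polynomial} of $\cP$. It carries the same information as the \emph{$h^*$-vector} $(1,h_1^*,\ldots,h_d^*)$, which is defined by
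$$1+\sum_{t\ge1}i(\cP,t)x^t=\frac{1+h_1^*x+\cdots+h_d^*x^d}{(1-x)^{d+1}}.$$
The $h_i^*$ are nonnegative integers. For $d=3$ we have (see \cite{BR})
\begin{equation}\label{eq:basic}
\begin{aligned}
h_1^*&=|\cP\cap\Z^3|-4, & h_2^*&=|\inte(2\cP)\cap\Z^3|-4h_3^*,\\
h_3^*&=|\inte(\cP)\cap\Z^3|, & 6\vol(\cP)&=1+h_1^*+h_2^*+h_3^*.
\end{aligned}
\end{equation}

By a theorem of Scott \cite{Scott}, the $h^*$-vectors of integral polygons are $(1,7,1)$ and the nonnegative integer vectors $(1,h_1^*,h_2^*)$ with $h_2^*=0$ or $1\le h_2^*\le h_1^*\le3h_2^*+3$. The next dimension is a long-standing problem.

\begin{prob}[{\cite[Question 1.2]{BK}; \cite[Section 8]{Bal}; \cite{FH}}]\label{prob}
Which vectors $(1,h_1^*,h_2^*,h_3^*)$ are $h^*$-vectors of three-dimensional integral polytopes?
\end{prob}

The case $h_3^*=0$ was settled by Treutlein \cite{Tre} and Henk and Tagami \cite{HT}. The cases $h_3^*=1$ and $h_3^*=2$ follow from the computer classifications of Kasprzyk \cite{Kas} and of Balletti and Kasprzyk \cite{BK}. For $h_3^*\ge1$ one has $h_3^*\le h_1^*\le h_2^*$, the second inequality being due to Hibi \cite{Hibi}. Liu, Tang, Tao, and Zhang recently completed the proof of the sharp volume bound.

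\begin{thm}[\cite{LTTZ}, with \cite{Kas,BK} for $k\le2$]\label{thm:ZPW}
A three-dimensional integral polytope $\cP$ with $k\ge1$ interior lattice points satisfies $6\vol(\cP)\le36(k+1)$.
\end{thm}

Balletti \cite[Conjecture 8.7]{Bal} conjectured that $h_3^*\ge1$ also implies
\begin{align}
h_2^*&\le19h_3^*+16,\label{eq:B1}\\
h_2^*-h_1^*&\le9h_3^*+9,\label{eq:B2}\\
5h_3^*h_1^*+4h_1^*+4&\le4(h_3^*)^2+4h_3^*h_2^*+5h_2^*.\label{eq:B3}
\end{align}
These statements are all necessary conditions. We know of no earlier result that realizes a positive proportion of the vectors they allow.

\subsection{Main results}

For an integer vector $h=(1,h_1^*,h_2^*,h_3^*)$ with $h_3^*\ge1$, put
$$\rho(h)=\left(\frac{h_1^*-h_3^*}{h_3^*},\ \frac{h_2^*-h_1^*}{h_3^*}\right).$$
We write $\rho(\cP)$ when $h$ is the $h^*$-vector of $\cP$.

\begin{dfn}
Let $\cL$ be the compact set of all $(\xi,\eta)$ with $\eta\in\{0\}\cup[1/3,9]$ and $0\le\xi\le\Phi(\eta)$, where
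$$\Phi(\eta)=\begin{cases}
3&\text{if }\eta=0,\\
\min\{3\eta-1,\ 1+\eta/3\}&\text{if }1/3\le\eta<1,\\
6&\text{if }\eta=1,\\
6-\eta&\text{if }1<\eta<2,\\
11-\eta&\text{if }2\le\eta<3,\\
18-\eta&\text{if }3\le\eta\le9.
\end{cases}$$
\end{dfn}

Our main theorem answers Open Problem \ref{prob} for large $h_3^*$, outside an arbitrarily thin neighbourhood of the boundary of $\cL$.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$ there is a $k_0$ such that $\rho(\cP)$ lies within distance $\varepsilon$ of $\cL$ for every three-dimensional integral polytope $\cP$ with $h_3^*\ge k_0$.
\item[(ii)] For every compact set $K\subset\inte(\cL)$ there is a $k_0$ such that every integer vector $h=(1,h_1^*,h_2^*,h_3^*)$ with $h_3^*\ge k_0$ and $\rho(h)\in K$ is the $h^*$-vector of a three-dimensional integral polytope.
\item[(iii)] Every point of $\cL$ is the limit of $\rho(\cP_n)$ for some such polytopes $\cP_n$ with $h_3^*\to\infty$.
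\end{enumerate}
\end{thm}

\begin{cor}\label{cor:count}
The number of Ehrhart polynomials of three-dimensional integral polytopes with exactly $k$ interior lattice points is $\left(\frac{1027}{12}+o(1)\right)k^2$.
\end{cor}

The convex hull of $\cL$ is the pentagon with vertices $(0,0)$, $(3,0)$, $(15,3)$, $(9,9)$, $(0,9)$. This is the region cut out by $h_3^*\le h_1^*\le h_2^*$ and the leading terms of \eqref{eq:B1}--\eqref{eq:B3}. So Balletti's inequalities are correct to leading order, and no linear inequality improves on them. They are nevertheless not sufficient, since the pentagon has area $99>1027/12$. For example, Hibi's inequality has a gap: for large $h_3^*$, the ratio $(h_2^*-h_1^*)/h_3^*$ is either close to $0$ or at least $1/3-o(1)$.

Our tools also give two of Balletti's inequalities exactly.

\begin{thm}\label{thm:Bal}
Inequalities \eqref{eq:B2} and \eqref{eq:B3} hold for every three-dimensional integral polytope with $h_3^*\ge1$.
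\end{thm}

The starting point is a device from the solution of the sign pattern problem by Liu, Tao, and Xin \cite{LTX}. They multiply the last coordinate of a suitable simplex by $m$, and show that its $h^*$-polynomial becomes $mxL_1(x)+L_2(x)$ with $L_1$ and $L_2$ independent of $m$. Their Eulerian simplex $\mathcal S_3(m)$ is a tent of height $m$ over a triangle. We replace the number $m$ by a concave function $f$ on an integral polygon, and $L_1$ by a linear functional $\lambda(f)$. The resulting polytopes are chimney polytopes in the sense of \cite{HPPS}. They realize all of $\cL$, and inequalities for $\lambda$ explain its gaps.

The other ingredient is Noether's formula for surfaces. Algebraic surfaces were related to Scott's theorem by Haase and Schicho \cite{HS}. Minimal models of toric hypersurfaces are studied by Batyrev \cite{Bat} and, for polytopes of width two, by Bohnert \cite{Boh}.

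Section \ref{sec:class} derives Theorem \ref{thm:main}(i) from two propositions, which are proved in Sections \ref{sec:toric} and \ref{sec:base}. Section \ref{sec:stretch} constructs the polytopes for parts (ii) and (iii). Section \ref{sec:Bal} proves Theorem \ref{thm:Bal}, and Section \ref{sec:end} records what remains open.

\section{Classification problem}\label{sec:class}

\subsection{Preliminaries}

From now on $\cP$ is a three-dimensional integral polytope with $k=h_3^*\ge1$. We write $\Vol$ for normalized lattice volume, and set
$$V=\Vol(\cP)=6\vol(\cP),\qquad A=2|\partial\cP\cap\Z^3|-4,\qquad B=V-A.$$
By the formulas of Pick and Euler, $A$ is the sum of the normalized areas of the facets. From \eqref{eq:basic} we get
\begin{equation}\label{eq:AB}
h_1^*-h_3^*=A/2-2,\qquad h_2^*-h_1^*=B-3k+3.
\end{equation}
A sequence $(\cP_n)$ \emph{has limit $(\xi,\eta)$} if $k\to\infty$ and $\rho(\cP_n)\to(\xi,\eta)$. In that case
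$$\xi\ge0,\qquad B/k\to\eta+3,\qquad V/k\to2\xi+\eta+3.$$

Let $I$ be the convex hull of the interior lattice points of $\cP$. We normalize the mixed volume by $\MV(\cP,\cP,\cP)=V$, and put $\mu=\MV(\cP,I,I)$.

\begin{prop}\label{prop:gen}
\begin{enumerate}
\item[(i)] $B+\mu\le12k+6$.
\item[(ii)] $B\ge\MV(\cP,\cP,I)$ and $B^2\ge\mu V$.
\item[(iii)] If the interior lattice points are not collinear, then $\mu\ge2k-4$. If they do not lie on two parallel lines, then $\mu\ge\frac83k-9$.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:large}
Let $(\cP_n)$ have limit $(\xi,\eta)$. Then $\eta\le9$. Moreover, $(\xi,\eta)\in\cL$ if $\eta\ge1$ and one of the following holds for all large $n$:
\begin{enumerate}
\item[(a)] the interior lattice points of $\cP_n$ do not lie on two parallel lines;
\item[(b)] they are not collinear, and $V\le32k+o(k)$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\beta=\eta+3$ and $v=2\xi+\beta$. Proposition \ref{prop:gen}(i) gives $\beta\le12$, that is, $\eta\le9$.

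Under (a) or (b) we have $\mu\ge2k-4$, so $\beta\le10$ and $2v\le\beta^2$. The last inequality says that $\xi\le(\eta+1)(\eta+3)/4$. This is less than $4$ for $1\le\eta<2$ and less than $6$ for $2\le\eta<3$, which settles these ranges.

For $\eta\ge3$ we need $\xi+\eta\le18$, or equivalently $v+\beta\le42$. Under (b) this follows from $v\le32$ and $\beta\le10$. Under (a) we have $\beta\le12-\frac83=\frac{28}3$ and $v\le\frac38\beta^2\le\frac{98}3$, and these bounds add up to $42$.
\end{proof}

We say that $\cP$ \emph{has base $Q$} if $Q$ is its image under $(x,y,z)\mapsto(x,y)$.

\begin{prop}\label{prop:base}
If all $\cP_n$ have the same base and $(\cP_n)$ has limit $(\xi,\eta)$, then $(\xi,\eta)\in\cL$.
\end{prop}

We use two standard facts from the geometry of numbers.
\begin{itemize}
\item Every $\cP$ is unimodularly equivalent to a polytope whose widths $w_1\le w_2\le w_3$ in the coordinate directions satisfy $w_1w_2w_3\le CV$, where $C$ is an absolute constant \cite{BV}.
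\item The number of lattice points in a convex body, or in its interior, differs from its volume by at most the sum of the volumes of its lower-dimensional coordinate projections, a point counting as $1$ \cite{Dav}.
\end{itemize}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Theorem \ref{thm:ZPW}, $V\le72k$, so the points $\rho(\cP)$ are bounded. It therefore suffices to show that the limit $(\xi,\eta)$ of any sequence lies in $\cL$. Choose coordinates as above, so that $w_1w_2w_3=O(k)$, and translate so that each coordinate has minimum $0$ on $\cP_n$. After passing to a subsequence, we are in one of three cases.

\textbf{Case 1: $w_1\to\infty$.} Both $k$ and $|\cP_n\cap\Z^3|$ equal $V/6+O(w_2w_3)=V/6+o(k)$. Hence $(\xi,\eta)=(0,3)\in\cL$.

\textbf{Case 2: $w_1=w$ is constant and $w_2\to\infty$.} Now $w_3=o(k)$. Let $\alpha(t)$ be the area of the slice $x=t$. Counting lattice points slice by slice gives
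$$k=\sum_{0<j<w}\alpha(j)+o(k),\qquad A=2\alpha(0)+2\alpha(w)+o(k).$$
The function $\sqrt\alpha$ is concave by the Brunn--Minkowski inequality, so $6\int_j^{j+1}\alpha\ge2\alpha(j)+2\alpha(j+1)$. Summing over $j$ gives $V\ge4k+A-o(k)$, and thus $\eta\ge1$. A line contains at most $w_3+1=o(k)$ lattice points of $\cP_n$. So Lemma \ref{lem:large}(a) applies.

\textbf{Case 3: $w_2$ is bounded.} Only finitely many bases occur, and Proposition \ref{prop:base} applies to a subsequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
For fixed $h_3^*=k$, the map $\rho$ identifies the integer vectors with $\frac1k\Z^2$. The set $\cL$ is a finite union of polygons and segments. By parts (i) and (ii) of Theorem \ref{thm:main}, the number in question is $(\operatorname{area}(\cL)+o(1))k^2$. The four ranges $[1/3,1]$, $[1,2]$, $[2,3]$, $[3,9]$ of $\eta$ contribute $\frac7{12}+\frac92+\frac{17}2+72=\frac{1027}{12}$.
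\end{proof}

\section{Toric hypersurfaces}\label{sec:toric}

This section proves Proposition \ref{prop:gen}. Let $Y$ be a smooth projective complex toric threefold whose fan refines the normal fans of $\cP$ and $I$. Let $X\subset Y$ be the closure of the zero set of a general Laurent polynomial with Newton polytope $\cP$, and let $D$ be the intersection of $X$ with the toric boundary. Let $L$ and $M$ be the restrictions to $X$ of the base-point-free divisors of $\cP$ and $I$. The following facts are standard \cite{Kho}, where $e$ is the topological Euler characteristic.
\begin{itemize}
\item $X$ is a smooth connected surface, $D$ has simple normal crossings, and $K_X+D\sim L$.
\item $L^2=e(X\setminus D)=V$, $L\cdot D=A$, $L\cdot M=\MV(\cP,\cP,I)$, and $M^2=\mu$.
\item $H^1(X,\mathcal O_X)=0$, and the monomials of the interior lattice points give a basis of $H^0(X,K_X)$. Hence $\chi(\mathcal O_X)=k+1$, the moving part of $|K_X|$ has class $M$, and its fixed part is supported on $D$.
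\item $D$ has one component for each facet of $\cP$. For each edge of lattice length $l$, the components of the two adjacent facets are joined by $l$ chains of rational curves, where an empty chain means an intersection point. There are no other components or intersections.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:gen}]
(ii) Since $L$ is nef and $K_X-M$ is effective, $B=L\cdot K_X\ge L\cdot M$. The Hodge index theorem gives $(L\cdot M)^2\ge L^2M^2=\mu V$.

(i) Let $D$ have $c$ components $D_i$ and $\nu$ double points. By adjunction,
$$e(D)=-\sum_iD_i\cdot(K_X+D_i)-\nu=-L\cdot D+\nu.$$
Hence $e(X)=V+e(D)=B+\nu$.

Since $k\ge1$, there is a morphism $\pi:X\to X_0$, composed of $n$ blow-ups, onto a smooth surface with $K_{X_0}$ nef \cite{BHPV}. The exceptional divisor $K_X-\pi^*K_{X_0}$ is contained in the fixed part of $|K_X|$. This has two consequences. First, the $n$ exceptional curves are components of $D$. Second, $\pi^*K_{X_0}-M$ is effective, so that
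$$K_{X_0}^2\ge\pi^*K_{X_0}\cdot M\ge M^2=\mu.$$

The numerical classes of the $D_i$ span a space that contains the $n$ exceptional curves, which are negative definite, and the class $L$ with $L^2>0$. Its dimension is therefore at least $n+1$. The divisors of the monomials give three independent relations among the $D_i$, because $\dim\cP=3$. Thus $c\ge n+4$. The description of $D$ shows that $\nu-c$ is at least the number of edges of $\cP$ minus the number of facets, which is at least $2$. So $\nu\ge n+6$, and Noether's formula gives
$$B=e(X)-\nu\le e(X_0)-6=12(k+1)-K_{X_0}^2-6\le12k+6-\mu.$$

(iii) Let $I$ have $i$ lattice points in its relative interior. Suppose first that $\dim I=3$. For the primitive outer normal $u$ of a facet of $I$ we have $\max_{\cP}u\ge\max_Iu+1$. The facet formula for mixed volumes gives
$$\mu\ge\Vol(I)+2(k-i)-4.$$
If $i=0$, then $\Vol(I)\ge k-3$ by \eqref{eq:basic}. If $i\ge1$, then $\Vol(I)\ge2k-7+i$ by Hibi's inequality, and $k-i\ge4$. In both cases $\mu\ge3k-7$, which implies both claims.

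Suppose now that $\dim I=2$. The lattice width of $\cP$ across the plane of $I$ is at least $2$, so $\mu\ge2\Vol(I)=2(k+i-2)\ge2k-4$. If $i\ge1$, Scott's theorem gives $k\le3i+7$, whence $\mu\ge\frac83k-9$. If $i=0$, then $I$ has lattice width one or is twice a unimodular triangle. In the first case its lattice points lie on two parallel lines. In the second case $k=6$ and $\mu\ge8$.
\end{proof}

The slopes $2$, $8/3$, and $3$ above are the lattice counterparts of the inequalities of Noether, Horikawa, and Castelnuovo for surfaces.

\section{Polytopes with a fixed base}\label{sec:base}

\subsection{The characteristic functional}

Let $Q$ be an integral polygon with $g\ge1$ interior and $b$ boundary lattice points. For a continuous function $f$ on $Q$, define $\lambda(f)=(\lambda_0,\lambda_1,\lambda_2)$ by
$$\lambda_0=\sum_{v\in\inte(Q)\cap\Z^2}f(v),\qquad\lambda_1=\sum_{v\in\partial Q\cap\Z^2}f(v),\qquad\lambda_2=6\int_Qf-3\lambda_0-2\lambda_1.$$
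The next lemma is our version of the decomposition $mxL_1(x)+L_2(x)$ in \cite{LTX}.

\begin{lem}\label{lem:stretch}
Let $\cP$ have base $Q$, and let $f(u)$ be the length of its fibre over $u\in Q$. Then $f$ is concave and nonnegative, and
$$(h_3^*,\ h_1^*-h_3^*,\ h_2^*-h_1^*)=\lambda(f)+E,$$
where $E$ is bounded in terms of $Q$. If the fibres over all lattice points have integral endpoints, then $E=(-g,\ b+2g-4,\ 7-g-2b)$.
\end{lem}
\begin{proof}
The interior points of $\cP$ are the inner points of the fibres over $\inte(Q)$. A fibre of length $l$ contains $l+O(1)$ lattice points, and exactly $l+1$ if its endpoints are integral. Also $V=6\int_Qf$. Now apply \eqref{eq:basic}.
\end{proof}

Take a unimodular triangulation of $Q$, and let $\deg v$ be the number of edges at $v$. An interior vertex lies in $\deg v$ triangles, and a boundary vertex lies in $\deg v-1$. So every concave $f$ satisfies
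\begin{equation}\label{eq:deg}
\lambda_2(f)\ge\sum_{v\in Q\cap\Z^2}(\deg v-3)f(v),
\end{equation}
with equality if $f$ is affine on each triangle.

\subsection{Triangle family: $T_g$}

For $g\ge1$, let $T_g$ be the triangle with vertices $p=(0,1)$, $q=(1,-1)$, and $s=(g+1,0)$. Its other lattice points are the interior points $v_i=(i,0)$ with $1\le i\le g$. The lattice distances from the edges opposite $p$, $q$, $s$ are
$$\ell_p=g+1-x+gy,\qquad\ell_q=g+1-x-(g+1)y,\qquad\ell_s=2x+y-1,$$
and their sum is $2g+1$. The \emph{standard triangulation} of $T_g$ joins $p$ and $q$ to every $v_i$ and contains the path $v_1,\ldots,v_g,s$. Its degrees are $3$ at $v_1$ and $s$, $4$ at $v_2,\ldots,v_g$, and $g+2$ at $p$ and $q$.

\begin{lem}\label{lem:tri}
Let $Q$ be an integral polygon with $g\ge1$ that is not unimodularly equivalent to $T_g$. Then $Q$ has a unimodular triangulation such that
\begin{enumerate}
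\item[(a)] every edge not contained in $\partial Q$ has an endpoint in $\inte(Q)$;
\item[(b)] every interior vertex has degree at least $4$.
\end{enumerate}
Consequently $\lambda_2(f)\ge\lambda_0(f)$ for every concave $f\ge0$ on $Q$.
\end{lem}
\begin{proof}
By (a), the triangle on a boundary edge has its third vertex in the interior. So boundary vertices have degree at least $3$, and the last claim follows from \eqref{eq:deg}.

We use induction on $|Q\cap\Z^2|$. If $g=1$, join the interior point to all boundary lattice points. Its degree is $b$, and $b=3$ only for $T_1$.

Let $g\ge2$. We claim that $Q$ has a vertex $u$ such that $Q'=\conv((Q\cap\Z^2)\setminus\{u\})$ has an interior lattice point. Consider the line through two interior lattice points. If it meets the relative interior of an edge, take any vertex $u$ not on that edge. Otherwise it passes through two vertices, and either one will do.

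The polygon $Q$ is obtained from $Q'$ by adding the triangles spanned by $u$ and the primitive boundary segments of $Q'$ that are strictly visible from $u$. These triangles are unimodular.

\textbf{Case 1: $Q'$ is not equivalent to any $T_h$.} Triangulate $Q'$ by induction and add the new triangles. Suppose that at least two segments are visible. Each of them then has an endpoint that becomes interior, and the degree of such a point rises to at least $4$. So (a) and (b) hold.

Suppose that only one segment $cc'$ is visible. It lies in a triangle $cc'r$ of $Q'$ with $r$ interior, so the quadrilateral $cuc'r$ is strictly convex. Replacing the diagonal $cc'$ by $ur$ gives (a) and (b).

\textbf{Case 2: $Q'=T_h$.} The standard triangulation satisfies (a), and (b) fails only at $v_1$. If only $pq$ is visible, the flip just described raises the degree of $v_1$ to $4$.

If only $ps$ is visible, then $pusv_h$ is a strictly convex quadrilateral with no further lattice points. It is therefore a parallelogram, and $u=(1,1)$. Keep the horizontal path, join $p$ to $v_1$, and join $u$ and $q$ to all $v_i$. This gives (a) and (b). The edge $qs$ is symmetric to $ps$.

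If two edges are visible, then two of $\ell_p,\ell_q,\ell_s$ equal $-1$ at $u$. If these are $\ell_p$ and $\ell_q$, then $u=(h+2,0)$ and $Q=T_{h+1}$. Otherwise $\ell_p(u)-\ell_q(u)=\pm(2h+4)$. But $\ell_p-\ell_q=(2h+1)y$, so $h=1$, and the symmetry of $T_1$ shows that $Q$ is equivalent to $T_2$. Both outcomes are excluded by hypothesis.
\end{proof}

\begin{lem}\label{lem:thin}
Every concave $f\ge0$ on $T_g$ satisfies
$$(g-1)\lambda_1+(g+1)(\lambda_0-\lambda_2)\le2\lambda_0,\qquad(2g-1)\lambda_1+(\lambda_0-\lambda_2)\le4\lambda_0.$$
\end{lem}
\begin{proof}
Put $y_i=f(v_i)$, $m=f(p)+f(q)$, and $z=f(s)$. Then $\lambda_1=m+z$, and \eqref{eq:deg} gives $\lambda_0-\lambda_2\le y_1-(g-1)m$. So it suffices to prove
$$(g+1)y_1+(g-1)z\le2\sum_iy_i,\qquad(2g-1)z+gm\le3y_1+4\sum_{i\ge2}y_i.$$
Concavity gives $gy_i\ge(g+1-i)y_1+(i-1)z$, and summing yields the first inequality. It also gives $(2g+1)y_i\ge(2i-1)z+(g+1-i)m$, and summing with weights $3,4,\ldots,4$ yields the second.
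\end{proof}

\subsection{Proof of Proposition \ref{prop:base}}

Let $Q$ be the common base, and let $f$ be the fibre length function of $\cP_n$. By Lemma \ref{lem:stretch}, $\lambda(f)/k\to(1,\xi,\eta)$. By concavity, $f\to\infty$ at every interior lattice point of $Q$. So the interior lattice points of $\cP_n$ lie on $g$ vertical lines, and their number on each line tends to infinity.

\textbf{Case 1: $g\ge2$ and $\eta<1$.} By Lemma \ref{lem:tri}, $Q$ is equivalent to $T_g$. Lemma \ref{lem:thin} and $1-\eta>0$ give
$$\xi+3(1-\eta)\le2,\qquad3\xi+(1-\eta)\le4.$$
Together with $\xi\ge0$, these say that $(\xi,\eta)\in\cL$.

\textbf{Case 2: $g\ge3$ and $\eta\ge1$.} Lemma \ref{lem:large}(a) applies.

\textbf{Case 3: $g=2$ and $\eta\ge1$.} By Lemma \ref{lem:large}(b), it suffices to show that $V\le32\lambda_0$. Place the interior lattice points of $Q$ at $(0,0)$ and $(1,0)$. A vertex with $|y|\ge2$ would span with them a triangle containing a further interior lattice point. So $y$ ranges over $[-1,1]$ on $Q$.

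Let $\alpha(t)$ be the area of the slice $y=t$ of $\cP_n$. Concavity gives $\sqrt{\alpha(t)}\le(1+ct)\sqrt{\alpha(0)}$ for some $|c|\le1$, and hence $V\le16\alpha(0)$.

The chord $Q\cap\{y=0\}$ has half-integral endpoints, so it contains $[-\frac12,\frac32]$ and is contained in $[-1,2]$. By concavity, the integral of $f$ over $[-\frac12,\frac32]$ is at most $\lambda_0$. On the two remaining intervals, each of length at most $\frac12$, we have $f\le2f(0,0)$ and $f\le2f(1,0)$, respectively. So $\alpha(0)\le2\lambda_0$, as required.

\textbf{Case 4: $g=1$.} Place the interior point at the origin. Then $Q$ is one of the sixteen reflexive polygons \cite{PRV}, which are listed in Table \ref{tab}. The lattice distance $\ell_e$ from each edge $e$ satisfies $\ell_e(0)=1$. Put $N=\max_e\lambda_1(\ell_e)$.

\begin{table}[ht]
\centering\scriptsize
\begin{tabular}{lcc@{\qquad}lcc}
\toprule
vertices&$b$&$N$&vertices&$b$&$N$\\
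\midrule
$(0,-1),(1,0),(-1,1)$&3&3&$(-1,-1),(1,-1),(1,0),(0,1),(-1,0)$&6&8\\
$(-1,-1),(1,0),(-1,1)$&4&6&$\pm(1,0),\pm(0,1),\pm(1,1)$&6&6\\
$(-1,0),(0,-1),(1,0),(-1,1)$&4&5&$(-1,-1),(2,-1),(1,0),(-1,1)$&7&12\\
$\pm(1,0),\pm(0,1)$&4&4&$(-1,-1),(1,-1),(1,0),(0,1),(-1,1)$&7&9\\
$(-1,-1),(0,-1),(1,0),(-1,1)$&5&9&$(-1,-1),(3,-1),(-1,1)$&8&12\\
$(-1,-1),\pm(1,0),\pm(0,1)$&5&7&$(-1,-1),(2,-1),(0,1),(-1,1)$&8&10\\
$(-1,-1),(2,-1),(-1,1)$&6&15&$(\pm1,\pm1)$&8&8\\
$(-1,-1),(1,-1),(1,0),(-1,1)$&6&11&$(-1,-1),(2,-1),(-1,2)$&9&9\\
\bottomrule
\end{tabular}
\caption{The reflexive polygons. The first two in the left column are called $Q_1$ and $Q_2$.}\label{tab}
\end{table}

The \emph{star triangulation} joins the origin to all boundary lattice points. For it, \eqref{eq:deg} gives $\eta\ge b-3$.

For an upper bound, choose an affine function $\varphi\ge f$ with $\varphi(0)=f(0)$. Since $\varphi\ge0$ on $Q$, the function $\varphi/f(0)$ is a convex combination of the $\ell_e$. The interior lattice points of $2Q$ are the lattice points of $Q$. Therefore
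$$|\inte(2\cP_n)\cap\Z^3|\le\sum_{u\in Q\cap\Z^2}2\varphi(u/2)+O(1)\le(b+2+N)f(0)+O(1).$$
By \eqref{eq:basic}, the left side divided by $k$ tends to $\xi+\eta+5$. Recalling Lemma \ref{lem:large}, we have shown
$$b-3\le\eta\le9,\qquad\xi+\eta\le b+N-3.$$

In $Q_1$ and $Q_2$, every segment between lattice points is a union of edges of the star triangulation. So $f$ is affine on its triangles and $\eta=b-3$. This gives $\eta=0$, $\xi\le3$ for $Q_1$, and $\eta=1$, $\xi\le6$ for $Q_2$. For the other polygons, Table \ref{tab} shows that $b+N-3$ is at most $6$, $11$, or $18$ according as $b=4$, $b=5$, or $b\ge6$. In every case $(\xi,\eta)\in\cL$. \qed

\section{Stretched families}\label{sec:stretch}

\subsection{Semigroups of concave functions}

Call a function on $Q$ \emph{admissible} if it is concave, takes integer values at lattice points, and is affine on the cells of some subdivision of $Q$ into integral polygons. Let $\cC_+$ and $\cC_-$ be additive semigroups of admissible functions, each containing all affine functions with integer coefficients. Let $\cC$ be the semigroup of all nonnegative sums $f=f_++f_-$ with $f_\pm\in\cC_\pm$. For $f\ne0$,
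$$\{(u,z):u\in Q,\ -f_-(u)\le z\le f_+(u)\}$$
is a three-dimensional integral polytope. Its $h^*$-vector is given exactly by Lemma \ref{lem:stretch}. We call $(\lambda_1/\lambda_0,\lambda_2/\lambda_0)$ the \emph{point} of $f$.

\begin{lem}\label{lem:semi}
Suppose that $\lambda(\cC)$ generates the group $\Z^3$. Let $\Pi$ be the convex hull of the points of finitely many nonzero functions in $\cC$. Then the conclusion of Theorem \ref{thm:main}(ii) holds for every compact set $K\subset\inte(\Pi)$.
\end{lem}
\begin{proof}
We use the usual conductor argument for affine semigroups. Choose $s_1,\ldots,s_r\in\lambda(\cC)$ that generate $\Z^3$ and include the values of $\lambda$ at the given functions. Every lattice point of the cone $\Gamma=\sum_j\R_{\ge0}s_j$ is a nonnegative integer combination of the $s_j$ plus an element of a fixed finite set. Each element of that set is an integer combination of the $s_j$. Hence there is an $s_0$ with $s_0+(\Gamma\cap\Z^3)\subset\lambda(\cC)$.

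Let $E$ be the constant vector in Lemma \ref{lem:stretch}. If $\rho(h)\in K$ and $h_3^*$ is large, then $(h_3^*,h_1^*-h_3^*,h_2^*-h_1^*)-E-s_0$ lies in $\Gamma$. So $h$ is the $h^*$-vector of the polytope of some $f\in\cC$.
\end{proof}

\subsection{The bases $T_g$}

Let $g\ge2$. Every segment between lattice points of $T_g$ is a union of edges of the standard triangulation. So all admissible functions are affine on its triangles, and they form a semigroup $\cC_+$. Let $\cC_-$ consist of the integral affine functions.

Consider the values at the lattice points of a large multiple of a positive, strictly concave, integer quadratic function. They extend to an admissible function, and they still do so after one value is raised by $1$. Raising the value at $v_1$, $v_2$, or $s$ changes $\lambda$ by $(1,0,0)$, $(1,0,1)$, or $(0,1,0)$. So $\lambda(\cC)$ generates $\Z^3$.

Take the pyramid functions on $T_g$ with apex of height $g$ over $v_1$ and of height $2g-1$ over $v_g$, and take $\ell_s$ and $\ell_p$. Their values of $\lambda$ are
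\begin{gather*}
\left(\tbinom{g+1}2,0,\tbinom g2\right),\qquad(g^2,0,g^2-1),\\
(g^2,2g+1,g^2-1),\qquad\left(\tbinom{g+1}2,2g+1,\tfrac{(g-1)(5g+2)}2\right).
\end{gather*}
Write $\theta=1-\eta$ and $c_g=(g-1)(2g-1)/(2g)$. The four points are the vertices of the quadrilateral
$$R_g:\quad\xi\ge0,\quad(g-1)\xi+(g+1)\theta\le2,\quad(2g-1)\xi+\theta\le4,\quad\theta+c_g\xi\ge g^{-2}.$$

\begin{lem}\label{lem:cover}
Every interior point of $\cL$ with $\eta\le1$ is interior to some $R_g$.
\end{lem}
\begin{proof}
Such a point has $\xi>0$, $\theta\ge0$, $\xi+3\theta<2$, and $3\xi+\theta<4$. Let $g\ge2$ be minimal with $\theta+c_g\xi>g^{-2}$. If $g=2$, we are done. If $g\ge3$, then $c_{g-1}\ge\frac34$, so $t=\theta+\frac34\xi\le(g-1)^{-2}$. Hence
$$(g-1)\xi+(g+1)\theta\le2(g-1)t<2,\qquad(2g-1)\xi+\theta\le4(g-1)t<4.\qedhere$$
\end{proof}

\subsection{Reflexive bases}

For a reflexive polygon $R$, define the \emph{tent} $\tau_R=\min_e\ell_e$ on the whole plane. It bends along the rays through the vertices of $R$. With $a^+=\max\{a,0\}$, put
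\begin{gather*}
\ell=1-x-2y,\qquad\ell'=1-2x-3y,\\
\psi_1=(x-2y-1)^+,\qquad\psi_2=(-2x-y-1)^+,\qquad\psi_3=(-x-y-1)^+,\\
\psi_4=(x-y-1)^+,\qquad\psi_5=(-x-y)^+,\qquad\psi_6=(-x-3y-1)^+,\qquad\psi_7=(-y)^+.
\end{gather*}
In each family below, $\cC_\pm$ is generated by the integral affine functions and the functions listed. Within one list, the bends are segments between lattice points of $Q$ that cross only at lattice points. So all sums are admissible.

The values of $\lambda$ come from two observations. A function that is affine on the star triangulation has $\lambda_2=(b-3)\lambda_0$. Each $\psi_i$ is supported on a triangle, and $6\int_Q\psi_i$ is the normalized area of that triangle times the maximum of $\psi_i$. Nonnegativity of a concave function need only be checked at the vertices of $Q$.

\medskip\noindent\textbf{Family I.} $Q=\conv\{(-1,0),(0,-1),(1,0),(-1,1)\}$, with $\tau_Q,-\psi_7$ in $\cC_+$ and $-\psi_2$ in $\cC_-$. Here $\lambda(\psi_7)=(0,1,0)$ and $\lambda(\psi_2)=(0,1,-1)$. The functions
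$$\tau_Q,\qquad\ell,\qquad\ell-2\psi_2,\qquad\ell-2\psi_2-3\psi_7$$
have points $(0,1)$, $(5,1)$, $(3,3)$, $(0,3)$.

\medskip\noindent\textbf{Family II.} $Q=\conv\{(-1,-1),(0,-1),(1,0),(-1,1)\}$, with $\tau_{Q_2},-\psi_1$ in $\cC_+$ and $\tau_{Q_1},-\psi_2,-\psi_3$ in $\cC_-$. Here $\lambda(\psi_1)=\lambda(\psi_3)=(0,1,-1)$ and $\lambda(\psi_2)=(0,3,-2)$. The functions
$$\ell+2\tau_{Q_1}+3\tau_{Q_2}=6\tau_Q,\qquad\ell,\qquad\ell-3\psi_1-4\psi_3,\qquad\ell-3\psi_1-2\psi_2$$
have points $(0,2)$, $(9,2)$, $(2,9)$, $(0,9)$.

\medskip\noindent\textbf{Family III.} $Q=\conv\{(-1,-1),(1,-1),(1,0),(-1,1)\}$, with $-\psi_1,-\psi_4$ in $\cC_+$ and $-\psi_2,-\psi_3,-\psi_5$ in $\cC_-$. Here $\lambda(\psi_1)=\lambda(\psi_2)=(0,3,-2)$, $\lambda(\psi_3)=\lambda(\psi_4)=(0,1,-1)$, and $\lambda(\psi_5)=(0,4,0)$. The functions
$$\ell-\psi_1-2\psi_5,\qquad\ell,\qquad\ell-4\psi_3-2\psi_4,\qquad\ell-\psi_1-2\psi_2$$
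have points $(0,5)$, $(11,3)$, $(5,9)$, $(2,9)$.

\medskip\noindent\textbf{Family IV.} $Q=\conv\{(-1,-1),(2,-1),(-1,1)\}$, with $\tau_Q,-\psi_5$ in $\cC_+$ and $-\psi_3,-\psi_6$ in $\cC_-$. Here $\lambda(\psi_5)=(0,4,0)$, $\lambda(\psi_3)=(0,1,-1)$, and $\lambda(\psi_6)=(0,6,-3)$. The functions
$$\tau_Q,\qquad\ell',\qquad\ell'-6\psi_3,\qquad\ell'-2\psi_6$$
have points $(0,3)$, $(15,3)$, $(9,9)$, $(3,9)$.

\medskip
In each family, $\cC$ contains the constant $1$ and the functions $c-\psi_i$ for large integers $c$. The listed vectors $\lambda(\psi_i)$ generate $\{0\}\times\Z^2$, and $\lambda_0(1)=1$. So $\lambda(\cC)$ generates $\Z^3$. Let $\Pi_1,\ldots,\Pi_4$ be the four quadrilaterals obtained in this way.

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
By Lemma \ref{lem:semi} and compactness, part (ii) follows once every interior point $(\xi,\eta)$ of $\cL$ is shown to be interior to some $R_g$ or $\Pi_j$.

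Lemma \ref{lem:cover} handles $\eta\le1$. The quadrilateral $\Pi_1$ handles $1<\eta\le2$, and $\Pi_2$ handles $2<\eta\le3$. For $3<\eta<9$, the interior of $\Pi_2$ contains the points with $0<\xi<11-\eta$, and that of $\Pi_4$ contains those with $(\eta-3)/2<\xi<18-\eta$. Any remaining point has $25/3\le\eta<9$ and $2<\xi<3$, so it is interior to $\Pi_3$.

For (iii), note that the set of limits is closed, so by (ii) it contains the closure of $\inte(\cL)$. The rest of $\cL$ lies on the segments $[0,3]\times\{0\}$ and $[0,6]\times\{1\}$. On $Q_1$ the tent and $\ell$ have $\lambda=(1,0,0)$ and $(1,3,0)$. On $Q_2$ they have $\lambda=(1,0,1)$ and $(1,6,1)$. Large nonnegative integer combinations of these two functions give both segments.
\end{proof}

\section{Two inequalities of Balletti}\label{sec:Bal}

\begin{lem}\label{lem:quad}
We have $(k+1)B^2\ge(k-1)^2V$.
\end{lem}
\begin{proof}
This is trivial for $k=1$. If the interior lattice points are not collinear, then $k\ge3$ and $2k-4\ge(k-1)^2/(k+1)$, so Proposition \ref{prop:gen} applies.

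Otherwise we may assume that $I$ is a vertical segment of length $k-1$ over the origin. Let $Q$ be the base. Then $B\ge\MV(\cP,\cP,I)=(k-1)\Vol(Q)$, so it suffices to prove $V\le(k+1)\Vol(Q)^2$.

The fibre length function satisfies $f(0)\le k+1$. As in Section \ref{sec:base}, $f/f(0)$ is bounded above by a convex combination of the functions $\ell_e/\ell_e(0)$, and $\ell_e(0)\ge1$. So it suffices to prove $6\int_Q\ell_e\le\Vol(Q)^2$.

Let $\sigma(t)$ be the lattice length of $Q\cap\{\ell_e=t\}$. It is concave on its support, and $\sigma(0)\ge1$. Let $\sigma'$ be the corresponding function for a triangle with the same edge $e$ and the same area as $Q$. Then $\sigma-\sigma'$ has integral $0$, and it is first nonnegative and then nonpositive. Therefore
$$6\int_Q\ell_e=6\int t\sigma(t)\,dt\le6\int t\sigma'(t)\,dt=\frac{\Vol(Q)^2}{\sigma(0)}\le\Vol(Q)^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Bal}]
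Inequality \eqref{eq:B2} follows from \eqref{eq:AB} and Proposition \ref{prop:gen}(i). Put $r=\sqrt{V/(k+1)}$. By \eqref{eq:AB}, inequality \eqref{eq:B3} is equivalent to
$$B\ge(k-1)(2+r^2/9).$$
If $r\le3$, this follows from Hibi's inequality, which says that $B\ge3(k-1)$. Otherwise $3<r\le6$ by Theorem \ref{thm:ZPW}, so $2+r^2/9\le r$. Lemma \ref{lem:quad} gives $B\ge(k-1)r$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

The proof gives a recipe for a polytope with a prescribed large $h^*$-vector $h$ whose point $\rho(h)=(\xi,\eta)$ lies in $\inte(\cL)$.

Case 1: If $\eta\le1$, use the base $T_g$ selected in Lemma \ref{lem:cover}.

Case 2: If $1<\eta\le2$, use Family I.

Case 3: If $\eta>2$, use whichever of Families II, III, IV has $(\xi,\eta)$ in the interior of its quadrilateral.

In each case one then solves the linear system $\lambda(f)=(h_3^*,h_1^*-h_3^*,h_2^*-h_1^*)-E$ in the semigroup $\cC$. The lower edge of $\Pi_4$ joins two known families with the same base. The function $m\tau_Q$ gives the Eulerian simplex $\mathcal S_3(m)$ of \cite{LTX}, and $(k+1)\ell'$ gives the simplex of maximal volume in Theorem \ref{thm:ZPW}.

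Our answer to Open Problem \ref{prob} is asymptotic. For each $k$ it leaves $o(k^2)$ vectors undecided, namely those near the boundary of $\cL$, and we have not made $k_0$ explicit. In particular, we obtain \eqref{eq:B1} only with an error term $o(h_3^*)$. It would be interesting to know whether the distance in Theorem \ref{thm:main}(i) is $O(1/h_3^*)$, and what the limit set is in dimension four.

\begin{thebibliography}{99}\small
\bibitem{Bal} G. Balletti, Enumeration of lattice polytopes by their volume, \emph{Discrete Comput. Geom.} 65 (2021), 1087--1122.
\bibitem{BK} G. Balletti and A. M. Kasprzyk, Three-dimensional lattice polytopes with two interior lattice points, arXiv:1612.08918.
\bibitem{BV} I. B\'ar\'any and A. M. Vershik, On the number of convex lattice polytopes, \emph{Geom. Funct. Anal.} 2 (1992), 381--393.
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, and A. Van de Ven, \emph{Compact Complex Surfaces}, 2nd ed., Springer, 2004.
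\bibitem{Bat} V. V. Batyrev, Canonical models of toric hypersurfaces, arXiv:2008.05814.
\bibitem{BR} M. Beck and S. Robins, \emph{Computing the Continuous Discretely}, 2nd ed., Springer, 2015.
\bibitem{Boh} M. Bohnert, Lattice 3-polytopes of lattice width 2 and corresponding toric hypersurfaces, arXiv:2412.17545.
\bibitem{Dav} H. Davenport, On a principle of Lipschitz, \emph{J. London Math. Soc.} 26 (1951), 179--183.
\bibitem{FH} L. Ferroni and A. Higashitani, Examples and counterexamples in Ehrhart theory, arXiv:2307.10852.
\bibitem{HPPS} C. Haase, A. Paffenholz, L. C. Piechnik, and F. Santos, Existence of unimodular triangulations---positive results, \emph{Mem. Amer. Math. Soc.} 270 (2021).
\bibitem{HS} C. Haase and J. Schicho, Lattice polygons and the number $2i+7$, \emph{Amer. Math. Monthly} 116 (2009), 151--165.
\bibitem{HT} M. Henk and M. Tagami, Lower bounds on the coefficients of Ehrhart polynomials, \emph{European J. Combin.} 30 (2009), 70--83.
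\bibitem{Hibi} T. Hibi, A lower bound theorem for Ehrhart polynomials of convex polytopes, \emph{Adv. Math.} 105 (1994), 162--165.
\bibitem{Kas} A. M. Kasprzyk, Canonical toric Fano threefolds, \emph{Canad. J. Math.} 62 (2010), 1293--1309.
\bibitem{Kho} A. G. Khovanskii, Newton polyhedra and toroidal varieties, \emph{Funct. Anal. Appl.} 11 (1977), 289--296; Newton polyhedra and the genus of complete intersections, \emph{ibid.} 12 (1978), 38--46.
\bibitem{LTTZ} F. Liu, J. Tang, S. Tao, and Z. Zhang, The Zaks--Perles--Wills volume conjecture I: three-dimensional lattice polytopes, arXiv:2611.22337.
\bibitem{LTX} F. Liu, S. Tao, and G. Xin, Explicit construction of polytopes whose Ehrhart polynomials realize any given sign pattern, arXiv:2605.23544.
\bibitem{PRV} B. Poonen and F. Rodriguez-Villegas, Lattice polygons and the number 12, \emph{Amer. Math. Monthly} 107 (2000), 238--250.
\bibitem{Scott} P. R. Scott, On convex lattice polygons, \emph{Bull. Austral. Math. Soc.} 15 (1976), 395--399.
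\bibitem{Tre} J. Treutlein, Lattice polytopes of degree 2, \emph{J. Combin. Theory Ser. A} 117 (2010), 354--360.
\end{thebibliography}

\end{document}
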